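\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,longtable}
\usepackage[hidelinks]{hyperref}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\tf}{\mathfrak{t}}

\title{Geodesics and rigidity of stable spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study geodesics in the stable spheres, the random metric spaces built from stable trees of index $\alpha\in(1,2)$ with Brownian labels. We determine all geodesics to the distinguished point $v^*$ and show that its cut locus is the skeleton of the tree. Every other point is joined by uncountably many geodesics to each point of some non-empty open set. In particular, and in contrast with the Brownian sphere, geodesics between typical points are not almost surely unique. We deduce that the metric alone determines $v^*$, the tree, the labels and the volume measure. The results also hold for every subsequential scaling limit of stable quadrangulations, and imply that the pointed vertex of such a map can be located from its underlying graph.
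\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the geodesics of the stable spheres introduced by Archer, Carrance and M\'enard \cite{ACM}. These spaces are defined by the same formulas as the Brownian sphere, with a stable tree in place of the Brownian tree. We show that their geometry is nevertheless of a different kind. Geodesics between typical points need not be unique, and the metric singles out one point, from which the whole construction can be undone.

The Brownian sphere is the scaling limit of uniform quadrangulations \cite{LG13,Mie13}. It is a quotient of a labelled tree, in which the labels record distances to a distinguished point. Le Gall \cite{LG10} proved that every geodesic to this point can be read off the labels. He deduced that its \textbf{cut locus}, the set of points joined to it by more than one geodesic, is the skeleton of the tree. The distinguished point is distributed according to the volume measure, so two typical points are joined by a unique geodesic; see also \cite{Mie09}. This uniqueness underlies the finer theory of \cite{AKM,MQa}, and it has counterparts for stable carpets and gaskets \cite{CMR} and for Liouville quantum gravity \cite{MQb}. More recently, Angel, Jacob, Kolesnik and Miermont \cite{AJKM} recovered the labelled tree from the Brownian sphere together with two marked points and an orientation.

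In the stable case, \cite{ACM} proves that the associated quadrangulations have subsequential scaling limits, and computes their Hausdorff dimension and volume fluctuations. Its authors expect the stable tree to be a cut locus. They also show that the distinguished point is not typical, so the re-rooting invariance used in the Brownian proofs is lost.

We now describe the model. Fix $\alpha\in(1,2)$ and set
\[
d=\frac{2\alpha}{\alpha-1},\qquad \kappa=\frac{2}{\alpha-1}>2.
\]
Let $(\T,d_\T)$ be the $\alpha$-stable tree of unit mass. It is coded by a height process $H$ on the circle $\Sb=[0,1]/(0\sim1)$, with projection $p:\Sb\to\T$. Its \textbf{skeleton} $\Sk$ is the set of points that are not leaves. Its branch points have infinite multiplicity and are called \textbf{hubs}. Given $H$, the labels $(Z_s)_{s\in\Sb}$ form a continuous centred Gaussian process with $Z_0=0$ and $\mathrm{Var}(Z_s-Z_t)=d_\T(p(s),p(t))$. Writing $[s,t]$ for the positively oriented arc from $s$ to $t$, put
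\[
D^\circ(s,t)=Z_s+Z_t-2\max\Big(\min_{[s,t]}Z,\ \min_{[t,s]}Z\Big).
\]
Let $D^*$ be the largest pseudo-metric on $\Sb$ that is at most $D^\circ$ and vanishes whenever $p(s)=p(t)$. The associated quotient is the \textbf{stable sphere}.

For the discrete model, let $T_n$ be a critical Bienaym\'e--Galton--Watson tree conditioned to have $n$ edges, whose offspring law $\mu$ satisfies $\mu([x,\infty))\sim cx^{-\alpha}$. We only consider those $n$ for which the conditioning makes sense. The labels of $T_n$ have independent increments with a fixed symmetric non-degenerate law on $\{-1,0,1\}$. The Cori--Vauquelin--Schaeffer (CVS) bijection turns $T_n$ into a quadrangulation $M_n$ with a pointed vertex $\partial_n$. Its graph distance $d_n$, divided by a suitable multiple $r_n$ of $n^{1/d}$, converges along subsequences to a pseudo-metric on $\Sb$, jointly with the labelled tree.

Throughout the paper, \emph{$D$ denotes either $D^*$ or any one of these subsequential limits}. It is conjectured in \cite{ACM} that they all coincide; we neither use nor address this conjecture. We write $(M,D)$ for the quotient space, $\pi$ for the projection from $\Sb$ or $\T$ onto $M$, and $\nu$ for the image of Lebesgue measure. The distinguished point $v^*$ is the image of the minimum of $Z$. For $s\in\Sb$, the \textbf{simple geodesic} $\gamma_s$ runs from $\pi(s)$ to $v^*$: the point $\gamma_s(r)$ is the image of the first time after $s$ with label $Z_s-r$.

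Our first result confirms the expected role of the tree.

\begin{theorem}\label{thm:cut}
Almost surely, every geodesic to $v^*$ is simple, and $\pi$ restricts to a homeomorphism from $\Sk$ onto the cut locus of $v^*$. A point of multiplicity two in $\T$ is joined to $v^*$ by exactly two geodesics, and a hub by continuum many.
\end{theorem}

Seen from any other point, the space looks very different. The next theorem is the main result of the paper.

\begin{theorem}\label{thm:many}
Almost surely, the following holds for every $x\in M\setminus\{v^*\}$ and every neighbourhood $O$ of $x$. There are open sets $V\ni x$ and $\varnothing\neq U\subset O$ such that each point of $V$ is joined to each point of $U$ by continuum many geodesics. All these geodesics pass through the image of one hub.
\end{theorem}

The measure $\nu$ has full support and gives no mass to $\pi(\Sk)$, so the two theorems have the following immediate consequence.

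\begin{corollary}\label{cor:char}
Almost surely, $v^*$ is the only point of $M$ whose cut locus has empty interior. Two independent points with law $\nu$ are joined by uncountably many geodesics with positive probability.
\end{corollary}

Thus $v^*$ is a function of the unmarked metric space. In fact, so is everything else.

\begin{theorem}\label{thm:rigid}
There is an event of probability one with the following property. Let $(H,Z,D)$ and $(H',Z',D')$ be two outcomes in it, and let $f:M\to M'$ be a bijective isometry. Then $f$ maps the distinguished point of $M$ to that of $M'$, and there is a rotation or reflection $\phi$ of $\Sb$ such that $f\circ\pi=\pi'\circ\phi$ and, for all $s,t\in\Sb$,
\[
d_{\T'}\big(p'(\phi(s)),p'(\phi(t))\big)=d_\T(p(s),p(t)),\qquad Z'_{\phi(s)}-Z'_{\phi(t)}=Z_s-Z_t .
\]
In particular $f$ preserves the volume measure. The only isometry of $M$ onto itself is the identity.
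\end{theorem}

Conversely, any such $\phi$ induces an isometry for $D^*$. Two stable spheres are therefore isometric exactly when their labelled trees agree up to re-rooting and reflection. This fails for the Brownian sphere, where almost every point can serve as the distinguished point of a coding.

Since the results hold for all subsequential limits, they also apply to large maps. Number the vertices of $M_n$ uniformly at random and let $G_n$ be the resulting graph, with no root, pointed vertex, labels or embedding.

\begin{corollary}\label{cor:find}
There are deterministic functions $\Psi_n$, each assigning to a graph one of its vertices, such that $d_n(\Psi_n(G_n),\partial_n)/r_n\to0$ in probability.
\end{corollary}

In a uniform pointed quadrangulation, by comparison, the pointed vertex is uniform given the map.

The proofs start from a lower bound on distances. The bound available from \cite{ACM}, recalled in \eqref{eq:cactus}, gives nothing for two points of equal label that are joined in the tree through higher labels. We show that a subtree of $T_n$ is, with probability bounded below, a \emph{wall} that is costly to cross sideways. The proof is an induction on scales, in the spirit of the block renormalisation used for causal maps in \cite{CHN}. Walls identify the points glued together in $M$, as Le Gall \cite{LG07} did in the Brownian case by a different method. They also force certain geodesics through hubs.

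We then compare paths that descend almost at unit speed with a flow of subordinators in the sense of \cite{BLG}. The description of geodesics by such branching structures goes back to \cite{Kri,MS}. The comparison gives Theorem \ref{thm:cut}, and a confluence property modelled on those of \cite{AKM,MQa}. Confluence makes the geodesics of Theorem \ref{thm:many} leave the hub along a simple geodesic, which can be replaced by any of continuum many neighbours. Once $v^*$ is identified, our recovery of the tree from the cut locus and the quadratic variation of the labels follows \cite{AJKM}.

We leave open whether the probability in Corollary \ref{cor:char} is strictly less than one.

\textbf{Organisation.} Sections \ref{sec:tree} and \ref{sec:maps} collect what we need about the continuum and discrete models. Section \ref{sec:walls} contains the lower bounds on distances. Geodesics to $v^*$ are treated in Section \ref{sec:down} and geodesics through hubs in Section \ref{sec:hubs}. The rigidity statements are deduced in Section \ref{sec:rigid}.

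\section{Background on the labelled stable tree}\label{sec:tree}

\subsection{Stable trees}

We refer to \cite{DLG02,DLG05} for the following almost sure facts. Every point of $\T$ has multiplicity $1$, $2$ or $\infty$. The root $\rho=p(0)$ is a leaf, and so is $p(s)$ for almost every $s$. There are countably many hubs, and every non-trivial segment $[[u,v]]$ contains one. We write $u\wedge v$ for the most recent common ancestor.

The preimages of $u$ under $p$ are its \textbf{corners}. The components of $\Sb\setminus p^{-1}(u)$ code the components of $\T\setminus\{u\}$. If $u\ne\rho$ has first and last corners $g_u$ and $e_u$ in $(0,1)$, then $[g_u,e_u]$ codes its descendants. We identify subtrees with the intervals that code them.

A hub $h$ corresponds to a jump, at time $g_h$ and of size $\Delta_h$, of the stable excursion $X$ from which $H$ is built. The process $L^0_t=X_{g_h}-\inf_{[g_h,t]}X$ increases continuously from $0$ to $\Delta_h$ on $[g_h,e_h]$. The corners of $h$ form the support of $dL^0$, which is a Cantor set. The components of $\T\setminus\{h\}$ that do not contain $\rho$ are the \textbf{petals} of $h$.

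\subsection{Labels}

Given $\T$, the labels along the segment between two hubs evolve as a Brownian motion. So, almost surely, $Z$ is not injective on any non-trivial segment, and the labels of two distinct hubs differ by an irrational number.

Let $\N_0$ be the It\^o measure of labelled stable trees with root label $0$. It is homogeneous when labels are multiplied by $r$ and masses by $r^d$. By \cite[Theorem 1.2]{ACMb}, there is $c_\alpha\in(0,\infty)$ such that
\begin{equation}\label{eq:range}
\N_0(\min Z\le -r)=c_\alpha r^{-\kappa},\qquad r>0.
\end{equation}

\begin{lemma}\label{lem:inc}
Almost surely, whenever $p(s)\in\Sk$, the process $Z$ takes values smaller than $Z_s$ in every left and every right neighbourhood of $s$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.4]{ACMb}, there is no time $s$ such that both $H\ge H_s$ and $Z\ge Z_s$ on a right neighbourhood of $s$. By time reversal and uniform re-rooting invariance \cite[Proposition 2.1]{ACMb}, this holds for both left and right neighbourhoods after re-rooting the labelled tree at almost any time. Let $s'\neq s$ be another corner of $p(s)$. If we re-root in $(s',s)$, the new height process is minimal on $[s,s']$ at $s$. If we re-root in $(s,s')$, it is minimal on $[s',s]$ at $s$. The claim follows.
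\end{proof}

\begin{lemma}\label{lem:petal}
Almost surely, the following holds. Let $u\in\Sk$ and $u'\ne u$ be such that $Z>Z_u$ on $]]u,u']]$. Let $(g,e)$ be the arc coding the component of $\T\setminus\{u\}$ that contains $u'$. Then this arc contains petals arbitrarily close to $g$, and arbitrarily close to $e$, which are attached to $]]u,u'[[$ and carry labels below $Z_u$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:inc} gives times $t\downarrow g$ with $Z_t<Z_u$. The points $p(t)$ tend to $u$ and are not on $[[u,u']]$. They therefore lie in infinitely many distinct subtrees hanging from $]]u,u'[[$. At most one of these contains $\rho$, and the others are petals. The argument at $e$ is the same.
\end{proof}

\subsection{Exit local times}\label{sec:exit}

A \textbf{Poisson forest} of size $\Delta$ is a Poisson point process with intensity $dx\,\N_0$ on $[0,\Delta]$. Under $\N_0$, the strong Markov property at jump times shows that the petals of a hub $h$, indexed by $L^0$ and with labels shifted by $-Z_h$, form a Poisson forest of size $\Delta_h$. For $t<1$, the law of the normalised excursion on $[0,t]$ is absolutely continuous with respect to the It\^o measure. Consequently, \emph{a property that holds almost surely for Poisson forests of every size holds almost surely for all hubs of $\T$}. We use this to prove statements about hubs.

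Fix a hub $h$. The \textbf{depth} of a time or a point is $Z_h$ minus its label. A \textbf{scale} is a number of the form $2^{-k}$. For dyadic $a>0$, an \textbf{exit subtree at depth $a$} consists of the descendants of a point that is the first to have depth $a$ on its ancestral line from $h$. The exit subtrees at depth $0$ are the petals.

We use the theory of exit local times \cite[Section 4.3]{DLG02}, \cite[Section 3]{RR}. In a Poisson forest of size $\Delta$, there is a continuous non-decreasing process $L^a$ which grows only at times of depth $a$ and is constant on each exit subtree at depth $a$. This constant is the \textbf{position} of the subtree. The terminal value $Y_a$ of $L^a$ has mean $\Delta$. Let $\F_a$ be the information carried by the forest with these subtrees removed. The $\sigma$-fields $\F_a$ increase with $a$, and $Y_a$ is $\F_a$-measurable. The \textbf{special Markov property} states:
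\begin{quote}
Given $\F_a$, the exit subtrees at depth $a$, indexed by their positions and with labels shifted to start from $0$, form a Poisson forest of size $Y_a$.
\end{quote}
For $a<b$ and $x\in\mathbb R$, let $S_{a,b}(x)$ be the total increment of $L^b$ over the exit subtrees at depth $a$ with position at most $x$. The function $S_{a,b}$ is $\F_b$-measurable, and
\begin{equation}\label{eq:flow}
S_{a,b}(L^a_t-)\le L^b_t\le S_{a,b}(L^a_t)\qquad\text{for all }t.
\end{equation}
For a hub of $\T$, we extend each $L^a$ to $[0,1]$ as a constant on either side of $[g_h,e_h]$.

Let $\delta$ be a scale and $j\geq1$ an integer. A \textbf{$\delta$-candidate} at depth $j\delta$ is an exit subtree at that depth which has mass in $(\delta^d,(2\delta)^d)$ and reaches a depth greater than $(j+10)\delta$. We set
\[
\lambda(\delta)=\delta^{\kappa-1/40}.
\]

\begin{lemma}\label{lem:dense}
Almost surely, the following hold for every hub $h$.
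\begin{enumerate}[(a)]
\item For all small scales $\delta$ and all $j\ge1$, every open subinterval of $[0,Y_{j\delta}]$ of length $\lambda(\delta)$ contains the positions of at least $(\log\delta)^2$ $\delta$-candidates at depth $j\delta$.
\item For all small scales $\delta$, every open subinterval of $[0,\Delta_h]$ of length $\delta$ contains the positions of at least $(\log\delta)^2$ petals that contain a $\delta$-candidate at depth $\delta$.
\item Let $0\le a<a'\le b'<b$ be dyadic, and let $E$ be an exit subtree at depth $a$ that reaches depth $b$. The increment of $L^r$ over $E$ is bounded away from zero, uniformly in dyadic $r\in[a',b']$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work with a Poisson forest. Given $\F_{j\delta}$, the positions of the candidates at depth $j\delta$ form a Poisson process of rate $c\delta^{-\kappa}$, where $c>0$ by scaling. An interval of length $\lambda(\delta)/2$ thus contains fewer than $(\log\delta)^2$ of them with probability at most $\exp(-c'\delta^{-1/40})$, for small $\delta$. Take a union bound over the at most $2Y_{j\delta}/\lambda(\delta)$ consecutive intervals of this length, and over $j\le\delta^{-2}$. Since $Y_{j\delta}$ has mean $\Delta$, Borel--Cantelli gives (a); larger $j$ are irrelevant for small $\delta$. The petals in (b) also have rate a positive multiple of $\delta^{-\kappa}$, so (b) follows in the same way.

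For (c), the special Markov property reduces us to $a=0$ and a single tree under $\N_0$ conditioned to reach depth $a'/2$. Take finitely many dyadic $r\in[a',b']$ and $\eta>0$. Apply the special Markov property at the first of these $r$ with $Y_r\le\eta$. By \eqref{eq:range}, the probability that such an $r$ exists and depth $b$ is reached is at most $\eta c_\alpha(b-b')^{-\kappa}$. Let the finite set increase, and then let $\eta\downarrow0$.
\end{proof}

\section{Quadrangulations and their limits}\label{sec:maps}

\subsection{The Cori--Vauquelin--Schaeffer construction}

Let $\tf$ be a labelled plane tree with $m$ edges. Number its corners $0,\dots,2m$ in contour order and let $\ell_i$ be the label of corner $i$. Consecutive labels differ by at most $1$. The successor of $i$ is the first later corner with label $\ell_i-1$. We join each corner to its successor, if it has one, by an \textbf{arc} of length $1$. We also join any two corners of the same vertex by a \textbf{link} of length $0$. A \textbf{path} may follow arcs in either direction.

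The quadrangulation is obtained by defining successors cyclically, joining the corners of minimal label to the pointed vertex, and contracting all links. See \cite[Section 3.4]{ACM}.

\subsection{Subsequential limits}

By \cite[Theorem 1.1]{Mar}, the contour and label processes of $T_n$, rescaled in time by $2n$ and suitably normalised, converge in law to $(H,Z)$ for the uniform topology. The labels are normalised by $r_n=c_1n^{1/d}$, for a constant $c_1$. Along subsequences, the distances between corners, divided by $r_n$, converge jointly to a continuous pseudo-metric $D$ \cite[Proposition 3.10]{ACM}. (That paper uses the lexicographical order, which differs from the contour order by a vanishing time change.) We realise such convergences almost surely.

By \cite[Proposition 3.13 and Lemma 3.14]{ACM},
\begin{gather}
|Z_s-Z_t|\le D(s,t)\le D^*(s,t)\le D^\circ(s,t),\qquad D(v^*,\pi(s))=Z_s-\min Z,\label{eq:basic}\\
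D(s,t)\ge Z_s+Z_t-2\min_{[[p(s),p(t)]]}Z.\label{eq:cactus}
\end{gather}
These relations also hold with $D=D^*$. In particular $Z$ is a $1$-Lipschitz function on $M$, and each $\gamma_s$ is a geodesic.

In both cases $M$ is a compact geodesic space. For subsequential limits this is inherited from the graphs. For $D^*$ it holds because $D^\circ(s,t)$ is the length of a path made of two pieces of simple geodesics. Geodesics are parametrised at unit speed.

\subsection{Discrete exit subtrees}\label{sec:dexit}

Fix rationals $0<q_1<q_2<1$. Let $h=p(q_1)\wedge p(q_2)$, and let $h_n$ be the most recent common ancestor of the corners $\lfloor2nq_1\rfloor$ and $\lfloor2nq_2\rfloor$ of $T_n$. A discrete exit subtree at depth $a$ consists of the descendants of a vertex that is the first with label $\ell(h_n)-\lfloor ar_n\rfloor$ on its ancestral line from $h_n$. At depth $j\delta$, it is a discrete $\delta$-candidate if its number of edges $m$ lies in $(\delta^dn,(2\delta)^dn)$. Equivalently, $\delta r_n<r_m<2\delta r_n$.

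Given their sizes and the rest of $T_n$, the exit subtrees at a given depth are independent, and one with $m$ edges has the law of $T_m$ up to a shift of labels. Indeed, the law of $T_n$ is a product of weights, and replacing these subtrees by others of the same sizes does not change $h_n$.

\begin{lemma}\label{lem:approx}
Almost surely on the event that $h$ is a hub, the following holds for each dyadic $a>0$. Every exit subtree $[g,e]\subset(q_1,q_2)$ of $h$ at depth $a$ is the limit of the rescaled contour intervals of discrete exit subtrees at depth $a$.
\end{lemma}

\begin{proof}
Let $u=p(g)$ and $t\in(g,e)$. The rescaled height and label of $h_n$ converge to those of $h$. The rescaled labels along the ancestral line of corner $\lfloor 2nt\rfloor$ converge uniformly to those along $[[\rho,p(t)]]$. By the special Markov property, the depth exceeds $a$ at points of $]]u,p(t)]]$ arbitrarily close to $u$. So corner $\lfloor 2nt\rfloor$ eventually lies in a discrete exit subtree, the rescaled height of whose root converges to that of $u$. Any limit $[g',e']$ of its contour intervals then satisfies $p(g')=p(e')=u$ and $g'\le t\le e'$. As $a$ is rational, $u$ is not a hub. Its only corners are thus $g$ and $e$, and $[g',e']=[g,e]$.
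\end{proof}

\section{Lower bounds on distances}\label{sec:walls}

We now show that moving sideways past many subtrees is costly. This is the only section in which distances are estimated in the discrete model.

\subsection{Walls}

Let $\tf$ be a labelled tree with $m$ edges. Call $i$ a \textbf{left corner} if $\ell_k>\ell_i$ for all $k<i$, and a \textbf{right corner} if $\ell_k\ge\ell_i$ for all $k>i$. A \textbf{crossing} is a path from a left corner to a right corner, with successors defined non-cyclically. The \textbf{band} of $\tf$ is the interval $[\ell_0-10r_m,\ \ell_0-r_m]$.

\begin{definition}
The tree $\tf$ is an \textbf{$\epsilon$-wall} if it has a label below its band, and every crossing whose labels all lie in the band has length at least $\epsilon r_m-1$.
\end{definition}

\begin{lemma}\label{lem:cross}
Let $W_1,\dots,W_N$ be disjoint subtrees of a labelled tree $\tf$, listed in contour order, each made of all the descendants of a vertex. Suppose that each is an $\epsilon$-wall with at least $m$ edges. Consider a path whose labels lie in all of their bands.
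\begin{enumerate}[(a)]
\item If the path is a crossing of $\tf$ and visits no ancestor of the root of any $W_i$, its length is at least $(N-2)\epsilon r_m$.
\item Let $N=2$, and let the path be in the quadrangulation and avoid the tree segment between the roots of $W_1$ and $W_2$. If it starts between $W_1$ and $W_2$ and ends before $W_1$ or after $W_2$, its length is at least $\epsilon r_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
No link joins $W_i$ to its complement. No arc of the path passes over $W_i$, since $W_i$ contains a label smaller than that of the origin of the arc. An arc from the complement into $W_i$ ends at a left corner of $W_i$. An arc from $W_i$ to the complement starts at a right corner of $W_i$.

In (a), the path starts at a left corner of $\tf$, and $W_1$ contains a smaller label, so the path starts before $W_2$. Likewise it ends after $W_{N-1}$. Fix $1<i<N$. A link over $W_i$ would belong to an ancestor of its root, so the path uses none. Consider its first visit to a corner after $W_i$, and its last previous visit to a corner before $W_i$. In between, it performs a crossing of $W_i$ and then leaves along an arc. It thus uses at least $\epsilon r_m$ arcs with origin in $W_i$. Sum over $i$.

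In (b), a vertex with one corner between the two walls and another corner elsewhere lies on the excluded segment. So the path only moves between $W_1$, $W_2$, the corners between them and the remaining corners by means of arcs. Call an arc \emph{outer} if it starts in $W_2$ and ends elsewhere, or ends in $W_1$ and starts elsewhere. As no arc passes over a wall, the path must use an outer arc. Consider the first one. If the path takes it from $W_2$, it does so at a right corner. It last entered $W_2$ by an arc that is not outer, hence at a left corner. It has therefore crossed $W_2$ and used one more arc. If the path takes the outer arc backwards from $W_1$, it has similarly crossed $W_1$ in reverse.
\end{proof}

\begin{proposition}\label{prop:wall}
There exist $\epsilon\in(0,1/2)$, $\beta>0$ and $n_1$ such that $T_n$ is an $\epsilon$-wall with probability at least $\beta$, for all $n\ge n_1$.
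\end{proposition}

\begin{proof}
Choose rationals $q_1<q_2$ for which the following event has positive probability, denoted $4\beta$: the point $h=p(q_1)\wedge p(q_2)$ is a hub, $|Z|<1/4$ on $[[\rho,h]]$, and some petal of $h$ inside $(q_1,q_2)$ carries a label below $-12$. This is possible because the labels along a branch are Brownian. By the convergence of labels, there is $n_1$ such that $T_n$ has a label below $-10r_n$ with probability at least $\beta$, for all $n\ge n_1$.

On this event, Lemma \ref{lem:dense}(a) and (c) show that, for all small scales $\delta$, the petal contains at least $\delta^{-3/2}$ candidates at each depth $j\delta\in[1/4,11]$. Here we use $\kappa-1/40>3/2$. Fix $\delta\le1/16$ so small that the event and these counts hold together with probability at least $3\beta$, and that
\begin{equation}\label{eq:bin}
11\delta^{-1}\,\Pb\big(\mathrm{Bin}(\lceil\delta^{-3/2}\rceil,\beta)<\delta^{-1}+2\big)\le\beta.
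\end{equation}
By Lemma \ref{lem:approx}, there is $n_0\ge n_1\delta^{-d}$ with $\delta r_{n_0}\geq1$ such that the following has probability at least $2\beta$ for $n\ge n_0$. The ancestors of $h_n$, including $h_n$, have labels in $(-r_n/4,r_n/4)$, and there are at least $\delta^{-3/2}$ discrete candidates at each depth $j\delta\in[1/4,11]$.

Set $\epsilon=1/r_{n_0}\le\delta$ and argue by induction on $n$. For $n_1\le n\le n_0$ the condition on crossings is empty, so the claim holds. Let $n>n_0$. Discrete candidates have between $n_1$ and $n-1$ edges. By the induction hypothesis, Section \ref{sec:dexit} and \eqref{eq:bin}, with probability at least $\beta$ the preceding event holds and at least $\delta^{-1}+2$ candidates are $\epsilon$-walls at each of these depths. We check that $T_n$ is then an $\epsilon$-wall.

The candidates at depth $11$ provide a label below $-10r_n$. Suppose that some crossing with labels in $[-10r_n,-r_n]$ has length less than $\epsilon r_n$. It starts at a label $\ell(h_n)-xr_n$ with $x\in(3/4,41/4)$. Choose $j$ with $x-j\delta\in[5\delta,6\delta)$, so that $j\delta\in[1/4,11]$. All labels of the crossing lie between $4\delta r_n$ and $8\delta r_n$ below the roots of the candidates at depth $j\delta$. They are thus in the bands of these candidates, and below the labels of all their ancestors. By Lemma \ref{lem:cross}(a), the crossing has length at least $\delta^{-1}\cdot\epsilon\delta r_n=\epsilon r_n$, a contradiction.
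\end{proof}

We fix this value of $\epsilon$ for the rest of the paper.

\subsection{Distances and exit local times}

\begin{proposition}\label{prop:hop}
Almost surely, for every hub $h$ and all $a,\eta>0$, the following hold for all small scales $\delta$ and all $s,t\in[0,1]$ with $D(s,t)<\epsilon\delta$.
\begin{enumerate}[(a)]
\item If $j\delta\ge a$, the depth of $t$ is in $[(j+3)\delta,(j+9)\delta]$, and $\lambda(\delta)\le L^{j\delta}_t\le Y_{j\delta}-\lambda(\delta)$, then
\[
|L^{j\delta}_s-L^{j\delta}_t|\le\lambda(\delta).
\]
\item If the depth of $t$ is in $[4\delta,10\delta]$ and $\eta\le L^0_t\le\Delta_h-\eta$, then $|L^0_s-L^0_t|\le\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $D^*$ dominates every subsequential limit, we may assume that $D$ is such a limit. Fix rationals $q_1<q_2$ and a scale $\delta$, and put $k=\lceil(\log\delta)^2\rceil$. Let $A_n$ be the event that, at every depth $j\delta$ with $1\le j\le\delta^{-2}$, any $k$ consecutive discrete candidates include an $\epsilon$-wall. There are at most $\delta^{-d}$ candidates at each depth. By Proposition \ref{prop:wall} and Section \ref{sec:dexit}, for large $n$,
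\[
\Pb(A_n^c)\le\delta^{-d-2}(1-\beta)^k .
\]
By Fatou's lemma, the same bound holds for the probability that $A_n$ occurs only finitely often along our subsequence. The bound is summable over scales. So almost surely, for all $q_1<q_2$ and all small $\delta$, the event $A_n$ occurs infinitely often.

Take such a $\delta$, and suppose that $h=p(q_1)\wedge p(q_2)$ is a hub. Let $s_1<t<s_2$, where $t$ has depth in $[(j+3)\delta,(j+9)\delta]$. Suppose that each of $(s_1,t)$ and $(t,s_2)$ contains $k$ candidates at depth $j\delta$ which lie inside $(q_1,q_2)$. We claim that
\begin{equation}\label{eq:sep}
D(s,t)\ge\epsilon\delta\qquad\text{for all }s\notin(s_1,s_2).
\end{equation}
Indeed, by Lemma \ref{lem:approx}, for large $n$ such that $A_n$ holds, each of the two rescaled intervals contains a discrete candidate that is a wall. Along a path of length less than $\epsilon\delta r_n$ from corner $\lfloor2nt\rfloor$, the labels stay between $2\delta r_n$ and $10\delta r_n$ below the roots of these walls. They are thus in both bands, and below all labels on the tree segment between the two roots. By Lemma \ref{lem:cross}(b), the path cannot reach corner $\lfloor 2ns\rfloor$. Letting $n\to\infty$ gives \eqref{eq:sep}.

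For (a), choose $q_1,q_2$ with $p(q_1)\wedge p(q_2)=h$ such that $(q_1,q_2)$ contains the finitely many petals that reach depth $a$. Choose $s_1,s_2$ where $L^{j\delta}$ equals $L^{j\delta}_t-\lambda(\delta)$ and $L^{j\delta}_t+\lambda(\delta)$. Then apply Lemma \ref{lem:dense}(a) and \eqref{eq:sep}. For (b), choose $q_1,q_2\in(g_h,e_h)$ with $L^0_{q_1}<\eta/2$ and $L^0_{q_2}>\Delta_h-\eta/2$, and argue in the same way with $j=1$ and Lemma \ref{lem:dense}(b).
\end{proof}

\subsection{Identified points}

\begin{proposition}\label{prop:ident}
Almost surely, $D(s,t)=0$ if and only if $p(s)=p(t)$ or $D^\circ(s,t)=0$.
\end{proposition}

\begin{proof}
One direction follows from \eqref{eq:basic}. For the other, suppose that $D(s,t)=0$, that $p(s)\ne p(t)$ and that $D^\circ(s,t)>0$. Then $Z_s=Z_t=:\theta$, and both arcs between $s$ and $t$ contain labels below $\theta$. By \eqref{eq:cactus}, $Z\ge\theta$ on $[[p(s),p(t)]]$. Let $J$ be a component of $\{Z>\theta\}$ in this segment.

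We claim that each of the two arcs contains a petal which carries a label below $\theta$, and whose hub is joined to $J$ through labels above $\theta$. If an endpoint of $J$ is in $\Sk$, this follows from Lemma \ref{lem:petal} at that endpoint. Otherwise $p(s)$ and $p(t)$ are leaves and $J=\,]]p(s),p(t)[[$. In either arc, a time with label below $\theta$ then codes a point $u''$ in a subtree hanging from some $u'\in J$. Let $u$ be the first point of $[[u',u'']]$ with label $\theta$, and apply Lemma \ref{lem:petal} to $u$ and $u'$.

Let $h_1,h_2$ be the hubs of the two petals and $h=h_1\wedge h_2$, which is also a hub. We have $Z>\theta$ on $[[h_1,h_2]]$. Choose a dyadic $a<Z_h-\theta$ that exceeds all depths on this segment. Each of the two petals contains an exit subtree of $h$ at depth $a$ that goes deeper than $Z_h-\theta$. Call them $E_1$ and $E_2$. Exchanging $s$ and $t$ if necessary, $t$ lies between $E_1$ and $E_2$ in $[0,1]$ and $s$ does not.

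For a small scale $\delta$, choose $j$ with $Z_h-\theta-j\delta\in[3\delta,4\delta)$. By Lemma \ref{lem:dense}(c), the increments of $L^{j\delta}$ over $E_1$ and $E_2$ exceed $\lambda(\delta)$. This contradicts Proposition \ref{prop:hop}(a).
\end{proof}

\section{Geodesics to the distinguished point}\label{sec:down}

From now on we work on the event where all the preceding almost sure statements hold. Recall that $\gamma_0$ is the simple geodesic from the root. It will need separate treatment, because it runs along the two ends of $[0,1]$.

\subsection{Simple geodesics}

\begin{lemma}\label{lem:simple}
\begin{enumerate}[(a)]
\item Each point of $\pi(\Sk)$ has a single preimage in $\T$, and $\pi:\Sk\to\pi(\Sk)$ is a homeomorphism. No point $\gamma_s(r)$ with $r>0$ belongs to $\pi(\Sk)$.
\item Let $\theta<\min(Z_s,Z_t)$. The points of label $\theta$ on $\gamma_s$ and $\gamma_t$ coincide if and only if $Z\ge\theta$ on one of the two arcs between $s$ and $t$.
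\item The map $s\mapsto\gamma_s$ is continuous for the uniform distance. Exactly one simple geodesic starts from each point outside $\pi(\Sk)$. The simple geodesics from two distinct corners of a point are disjoint on some time interval $(0,r)$.
\item If $s\ne t$ and $p(s)=p(t)$, then $\pi([s,t])\cap\pi([t,s])\subset\gamma_s\cup\gamma_t$. In particular, every path from $\pi([s,t])$ to $\pi([t,s])$ meets $\gamma_s\cup\gamma_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:inc}, a corner of a point of $\Sk$ is not at $D^\circ$-distance zero from any other time. With Proposition \ref{prop:ident}, this gives uniqueness of preimages. Continuity of the inverse follows because $\T$ is compact. First passage times code leaves, again by Lemma \ref{lem:inc}, which completes (a).

For (b), the two first passage times code leaves. So they have the same image exactly when $Z\ge\theta$ on an arc between them, and this is equivalent to the stated condition. Part (c) follows from (b), Proposition \ref{prop:ident} and Lemma \ref{lem:inc}.

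For (d), let $s'\in[s,t]$ and $t'\in[t,s]$ have the same image. If $p(s')=p(t')$, this point is $p(s)$. Otherwise $Z\ge Z_{s'}$ on an arc between $s'$ and $t'$. That arc contains $s$ or $t$, so $\pi(s')$ lies on $\gamma_s$ or $\gamma_t$. The last claim holds because the two sets are closed and cover $M$.
\end{proof}

\subsection{Steep paths}

The \textbf{excess} of a $1$-Lipschitz path $\omega$ in $M$ on a time interval $[\tau,\tau']$ is
\[
(\tau'-\tau)-\big(Z_{\omega(\tau)}-Z_{\omega(\tau')}\big).
\]
It is non-negative and additive in the interval. A path with zero excess is called \textbf{descending}. By \eqref{eq:basic}, every geodesic to $v^*$ is descending. We will compare paths of small excess with a countable family of simple geodesics.

\begin{definition}
A \textbf{channel} consists of a hub $h$, dyadic depths $0<a<b$ and a rational $x\in(0,Y_a)$, such that on each side of $x$ there is the position of an exit subtree at depth $a$ that goes deeper than $b$. Let $t_0=\inf\{t:L^a_t>x\}$, a time of depth $a$. The \textbf{axis} of the channel is the path $\gamma(r)=\gamma_{t_0}(r-a)$, $r\in[a,b]$, which is parametrised by depth.
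\end{definition}

\begin{lemma}\label{lem:cover}
Every interior point $z\notin\gamma_0$ of a simple geodesic is an interior point of the axis of some channel.
\end{lemma}

\begin{proof}
Let $z\in\gamma_s$ have label $\theta<Z_s$. Since $z\notin\gamma_0$, both $[0,s]$ and $[s,1]$ contain labels below $\theta$. Let $u$ be the last ancestor of $p(s)$ with label at most $\theta$, or $u=\rho$ if there is none. Let $(g,e)\ni s$ code the component of $\T\setminus\{u\}$ containing $p(s)$. There are times $t_1\in(g,s)$ and $t_2\in(s,e)$ with labels below $\theta$. If $u=\rho$ we have just seen this, and otherwise it follows from Lemma \ref{lem:inc}.

Take a hub $h$ strictly between $u$ and $p(t_1)\wedge p(t_2)$. Then $Z>\theta$ on $[[h,p(s)]]$. Choose dyadic $a<Z_h-\theta<b$ such that this segment has depth less than $a$, and $t_1,t_2$ have depth greater than $b$. Let $s_1<s<s_2$ be the times closest to $s$ with label $\theta$. Both lie in exit subtrees at depth $a$. These are distinct, because $s$ lies in none, so $L^a_{s_1}<L^a_{s_2}$. Any rational $x$ between these two values defines a channel with $t_0\in(s_1,s_2)$. Its axis passes through $\pi(s_2)=z$.
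\end{proof}

For an integer $m\ge1$ we use the four scales
\begin{equation}\label{eq:scales}
w=2^{-16m},\qquad \delta=2^{-32m},\qquad R=2^{-36m},\qquad \delta'=2^{-40m}.
\end{equation}
A \textbf{window} of a channel is an interval $[r,r+w]\subset[a+w,b-w]$ with $r$ a multiple of $w$.

\begin{proposition}\label{prop:steep}
Almost surely, for every channel and all large $m$, the windows can be divided into good and bad ones so that the bad ones have total length at most $2^{-m-2}$ and the following holds.

Let $[r,r+w]$ be good. Let $\omega$ be a $1$-Lipschitz path that follows the axis $\gamma$ from depth $a$ to depth $a+6\delta$ and later reaches depth $r+w$. Suppose that its total excess is at most $\delta$, and that its excess between its first visits to depths $r$ and $r+w$ is at most $\delta'$. Then, at its first visit to depth $r+w$, the path is within distance $2R$ of $\gamma(r+w)$.
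\end{proposition}

\begin{proof}
\textbf{Construction.} Put $K=\lceil3/\epsilon\rceil+2$ and fix a window. Let
\[
a+6\delta=\varrho_0<\varrho_1<\dots<\varrho_N=r+w
\]
increase by steps of $\delta$ up to $r$, and by steps of $\delta'$ afterwards. For $i<N$ set
\[
\delta_i=\varrho_{i+1}-\varrho_i,\qquad a_i=\varrho_i-6\delta_i,\qquad \lambda_i=\lambda(\delta_i).
\]
For large $m$, the sequence $(a_i)$ increases from $a_0=a$, and $a_i$ is a multiple of $\delta_i$.

Let $I_0=\{x\}$. Given the interval $I_i$, let $I_i^+=[x_i,x_i']$ be its closed $K\lambda_i$-neighbourhood, and let
\[
I_{i+1}=\big[S_{a_i,a_{i+1}}(x_i-),\ S_{a_i,a_{i+1}}(x_i')\big].
\]
Then $I_i$ is $\F_{a_i}$-measurable, and by \eqref{eq:flow},
\begin{equation}\label{eq:cone}
L^{a_i}_t\in I_i^+\ \Longrightarrow\ L^{a_{i+1}}_t\in I_{i+1}.
\end{equation}
In particular $L^{a_i}_{t_0}\in I_i$ for all $i<N$. Call the window \emph{bad} if, for some $i<N$, an exit subtree at depth $a_i$ with position in $I_i^+$ reaches depth $r+w+R$.

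\textbf{Counting bad windows.} We work in a Poisson forest with $a,b,x$ fixed. Take the smallest $i$ that makes the window bad. The position of the corresponding subtree is not in the interior of $I_i$. Otherwise, by \eqref{eq:flow}, the exit subtree at depth $a_{i-1}$ containing it would have position in $I_{i-1}^+$. So the position lies in an $\F_{a_i}$-measurable set of length $2K\lambda_i$. The special Markov property and \eqref{eq:range} give
\begin{align*}
\Pb(\text{bad})&\le\sum_{i<N}2K\lambda_i\,c_\alpha(r+w+R-a_i)^{-\kappa}\\
&\le C\lambda(\delta)\sum_{k\ge1}(w+k\delta)^{-\kappa}+C\lambda(\delta')\sum_{k\ge1}(R+k\delta')^{-\kappa}\\
&\le C\delta^{-1/40}(\delta/w)^{\kappa-1}+C(\delta')^{-1/40}(\delta'/R)^{\kappa-1}\le C2^{-3m},
\end{align*}
where $C$ does not depend on $m$ or on the window, and we used $\kappa-1>1$. By Markov's inequality, the total length of the bad windows exceeds $2^{-m-2}$ with probability $O(2^{-2m})$. Borel--Cantelli gives the first claim.

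\textbf{Following the path.} Let the window be good. By the definition of a channel, there is a time on each side of $t_0$ in $[g_h,e_h]$ with depth greater than $b$. The exit subtrees at depth $a_i$ containing these two times have positions outside $I_i^+$. Since $L^{a_i}_{t_0}\in I_i$, it follows that $I_i^+\subset(0,Y_{a_i})$.

Let $\tau_i$ be the first time that $\omega$ has depth $\varrho_i$, and choose $s_i$ with $\pi(s_i)=\omega(\tau_i)$. For $s_0$ we take the first time after $t_0$ with depth $\varrho_0$. By Lemma \ref{lem:dense}(a), a candidate has position in $(x,x+\lambda_0)$, so $L^a_{s_0}\in[x,x+\lambda_0]$.

Suppose inductively that $L^{a_i}_{s_i}$ is within $\lambda_i$ of $I_i$. The excess of $\omega$ on $[\tau_i,\tau_{i+1}]$ is at most $\delta_i$. Hence $\tau_{i+1}-\tau_i\le2\delta_i$, and the depth of $\omega$ on this interval stays in $[a_i+5\delta_i,a_i+7\delta_i]$. Cut the interval into $K-2$ pieces of length less than $\epsilon\delta_i$, and apply Proposition \ref{prop:hop}(a) to each in turn. The value of $L^{a_i}$ moves by at most $\lambda_i$ each time. It remains within $(K-1)\lambda_i$ of $I_i$, so the hypothesis of that proposition continues to hold. We obtain $L^{a_i}_{s_{i+1}}\in I_i^+$, and \eqref{eq:cone} continues the induction.

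At the end, $L^{a_{N-1}}$ takes values in $I^+_{N-1}$ at both $t_0$ and $s_N$. As the window is good, all times between them have depth less than $r+w+R$. Let $t$ be the first time after $t_0$ with depth $r+w$. The same bound on depths holds between $s_N$ and $t$, so
\[
D\big(\omega(\tau_N),\gamma(r+w)\big)\le D^\circ(s_N,t)\le2R.\qedhere
\]
\end{proof}

\subsection{The cut locus}

\begin{proposition}\label{prop:desc}
Almost surely, every descending path is an initial segment of a simple geodesic.
\end{proposition}

\begin{proof}
Let $\omega$ be descending. In the first two steps we assume that it avoids $\gamma_0$.

\emph{Step 1: $\omega$ starts at an interior point $z$ of a simple geodesic.} By Lemma \ref{lem:cover}, $z$ is interior to an axis. Follow that axis down to $z$, and then follow $\omega$. This path has zero excess. The ends of good windows become dense as $m\to\infty$, so Proposition \ref{prop:steep} shows that $\omega$ follows the axis for a positive time. By Lemma \ref{lem:simple}(a) and (c), the axis agrees below $z$ with the given simple geodesic. The argument can be repeated from any point that $\omega$ reaches along this geodesic. By continuity, $\omega$ follows it throughout.

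\emph{Step 2: $\omega$ starts at $\pi(s)\notin\pi(\Sk)$.} Then $p(s)$ is a leaf other than $\rho$. The path $\omega$ has at most one point of each label, while $Z$ is injective on no segment of $\T$. So $p(s)$ has strict ancestors $u_k\to p(s)$ with $\pi(u_k)$ not on $\omega$. The intervals $[g_{u_k},e_{u_k}]$ shrink to $\{s\}$, so $\omega$ leaves their images within a time tending to $0$. By Lemma \ref{lem:simple}(d), in doing so it meets the simple geodesic from $g_{u_k}$ or $e_{u_k}$, at an interior point. By Step 1 it follows that geodesic afterwards. Letting $k\to\infty$, Lemma \ref{lem:simple}(c) shows that $\omega$ follows $\gamma_s$.

\emph{Step 3: the general case.} The path cannot stay in $\pi(\Sk)$ during a time interval. By Lemma \ref{lem:simple}(a), it would lift to a segment of $\T$ on which $Z$ is monotone. Let $(r_1,r_2)$ be an interval on which $\omega$ avoids $\gamma_0$. Apply Step 2 from times $r\downarrow r_1$ with $\omega(r)\notin\pi(\Sk)$. By compactness of $\Sb$ and Lemma \ref{lem:simple}(c), $\omega$ follows a simple geodesic from $\omega(r_1)$ on $[r_1,r_2]$. The only simple geodesic from a point of $\gamma_0$ is contained in $\gamma_0$. Hence $\omega$ never leaves $\gamma_0$ after hitting it, and $\omega$ is simple.
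\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cut}]
All geodesics to $v^*$ are simple by Proposition \ref{prop:desc}. By Lemma \ref{lem:simple}(a) and (c), there is one from each point outside $\pi(\Sk)$, and those from $\pi(u)$ with $u\in\Sk$ are in bijection with the corners of $u$. The homeomorphism is given by Lemma \ref{lem:simple}(a).
\end{proof}

\subsection{Confluence along simple geodesics}

\begin{proposition}\label{prop:conf}
Almost surely, the following holds. Suppose that geodesics $\omega_k$ converge uniformly to a segment of a simple geodesic, and let $z\notin\gamma_0$ be an interior point of this segment. Then, for all large $k$, the path $\omega_k$ meets the simple geodesic at a point below $z$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:cover}, a part of the segment below $z$ has the form $\gamma([b_1,b_2])$, where $\gamma$ is the axis of a channel and $a<b_1<b_2<b$. We use the scales \eqref{eq:scales}. Say that a geodesic $\omega$ is \emph{$m$-close} if there are depths $r_1,r_2\in[b_1,b_2]$ with $r_2-r_1\ge4\cdot2^{-m}$, and points $y_1,y_2$ of $\omega$ with $D(y_i,\gamma(r_i))\le\delta/8$.

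We show that, for all large $m$, an $m$-close geodesic is $(m+1)$-close. Follow the axis down to $\gamma(r_1)$, then a geodesic to $y_1$, and then $\omega$ to $y_2$. Since $D(y_1,y_2)\le r_2-r_1+\delta/4$, this path has excess at most $\delta/2$.

The interval $[r_1+w,r_1+2^{-m}]$ contains at least $2^{15m}-2$ windows. At most $2^{15m-2}$ of them are bad. The path has excess greater than $\delta'$ in at most $\delta/\delta'=2^{8m}$ of them. So Proposition \ref{prop:steep} applies to one of these windows. It gives a depth $r_1'$ in this interval and a point of our path, of that depth, within $2R$ of $\gamma(r_1')$. This point is deeper than $r_1+\delta/8$, so it lies on $\omega$. We find $r_2'\in[r_2-2^{-m},r_2-w]$ in the same way. Now $r_2'-r_1'\ge4\cdot2^{-m-1}$, and $2R\le2^{-32(m+1)}/8$ for $m\ge9$. Hence $\omega$ is $(m+1)$-close.

Fix a large $m$. For large $k$, the geodesic $\omega_k$ is $m$-close, hence $m'$-close for all $m'\ge m$. By compactness it meets $\gamma([b_1,b_2])$.
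\end{proof}

\section{Geodesics through hubs}\label{sec:hubs}

We now prove Theorem \ref{thm:many}. We write $h$ both for a hub and for its image in $M$.

\subsection{Paths near a hub}

Close to a hub, the shortest way to pass a positive amount of the local time $L^0$ is through the hub itself.

\begin{lemma}\label{lem:force}
Let $c_1<c_2<c_3<c_4$ be corners of a hub $h$ at which $L^0$ takes distinct values in $(0,\Delta_h)$. There is $\eta>0$ such that every geodesic from $\pi([c_2,c_3])$ to $\pi([c_4,c_1])$ that stays in the ball $B(h,\eta)$ passes through $h$.
\end{lemma}

\begin{proof}
Let $\omega$ be such a geodesic, and suppose that it avoids $h$. By Lemma \ref{lem:simple}(d), it meets $\gamma_c\cup\gamma_{c'}$ for all corners $c\in[c_1,c_2]$ and $c'\in[c_3,c_4]$. So it meets $\gamma_c$ for every corner $c$ in one of these two intervals. The values $L^0_c$ of these corners fill an interval whose length is bounded below independently of $\eta$.

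For a scale $\delta\le\eta/4$, let $C_\delta$ be the set of corners $c\in[c_1,c_4]$ such that $\omega$ contains $\gamma_c(r)$ for some $r\in[4\delta,8\delta]$. That point is $\pi(t)$, where $t$ is the first time after $c$ with depth $r$. If $\eta$ is small, Lemma \ref{lem:dense}(b) gives $L^0_c\le L^0_t\le L^0_c+\delta$.

As $\omega$ is a geodesic, the times at which it is within $8\delta$ of $h$ lie in an interval of length $16\delta$. Cut this interval into at most $17/\epsilon$ pieces of length less than $\epsilon\delta$. If the points associated with $c,c'\in C_\delta$ are visited during the same piece, Proposition \ref{prop:hop}(b) gives $|L^0_c-L^0_{c'}|\le2\delta$. The set $\{L^0_c:c\in C_\delta\}$ is therefore covered by intervals of total length at most $34\delta/\epsilon$.

Summing over scales, the values $L^0_c$ of all corners $c\in[c_1,c_4]$ for which $\omega$ meets $\gamma_c$ are covered by intervals of total length at most $17\eta/\epsilon$. For small $\eta$ this is a contradiction.
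\end{proof}

\subsection{Proof of Theorem \ref{thm:many}}

Let $x=\pi(s)\ne v^*$.

\textbf{Choice of the hub.} For $\theta\in(\min Z,Z_s)$, let $t(\theta)$ be the first time after $s$ with label $\theta$. Choose $\theta$ close to $Z_s$ such that $t(\theta)\neq0$ and $t(\cdot)$ is continuous at $\theta$; this excludes only countably many values. Put $t_1=t(\theta)$ and $t_2=t(\theta')$, with $\theta'$ slightly less than $\theta$. These times code distinct leaves, so $h=p(t_1)\wedge p(t_2)$ is a hub, and they lie in distinct petals of $h$.

As $\theta'\uparrow\theta$, the interval $[g_h,e_h]$ shrinks to $\{t_1\}$. We may thus assume that $s\notin[g_h,e_h]$ and that $h\in O$, where we take $O$ open. Since $Z>\theta$ on $[s,g_h]$,
\begin{equation}\label{eq:short}
D(x,h)\le D^\circ(s,g_h)<Z_x+Z_h-2\theta.
\end{equation}

Choose corners $c_1<c_2<c_3<c_4$ of $h$ between $t_1$ and $t_2$, with distinct values of $L^0$. For $c\in\{c_1,c_4\}$ and $c'\in\{g_h,e_h\}$, each of the two arcs between $c$ and $c'$ contains $t_1$ or $t_2$. By Lemma \ref{lem:simple}(b),
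\begin{equation}\label{eq:deep}
\text{every point of }(\gamma_{c_1}\cup\gamma_{c_4})\cap(\gamma_{g_h}\cup\gamma_{e_h})\text{ other than }h\text{ has label at most }\theta.
\end{equation}
It follows that $x\notin\pi([c_1,c_4])$. Otherwise, two applications of Lemma \ref{lem:simple}(d) would place $x$ in this intersection, whereas $x\ne h$ and $Z_x>\theta$.

\textbf{Geodesics are forced through $h$.} We claim that there are open sets $V\ni x$ and $O'\ni h$ such that every geodesic from $O'\cap\pi([c_2,c_3])$ to $V$ passes through $h$.

Suppose not. Then there are geodesics $\omega_k$ avoiding $h$, from points $y_k\in\pi([c_2,c_3])$ with $y_k\to h$ to points $x_k\to x$. For large $k$ we have $x_k\notin\pi([c_1,c_4])$. So $\omega_k$ contains a point
\[
z_k\in\pi([c_1,c_4])\cap\pi([c_4,c_1])\subset\gamma_{c_1}\cup\gamma_{c_4}.
\]
Let $\eta$ be given by Lemma \ref{lem:force}. For large $k$ we have $D(h,z_k)\ge\eta/2$, as otherwise the part of $\omega_k$ between $y_k$ and $z_k$ would stay in $B(h,\eta)$.

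Passing to a subsequence, we obtain a geodesic $\omega$ from $h$ to $x$ through a point $z\ne h$ that lies in both $\pi([c_1,c_4])$ and $\gamma_{c_1}\cup\gamma_{c_4}$. Between $z$ and $x$, it meets $\gamma_{g_h}\cup\gamma_{e_h}$ at a point $z'$, by Lemma \ref{lem:simple}(d). Then $D(h,z')=Z_h-Z_{z'}$, so $\omega$ is descending up to $z'$. By Proposition \ref{prop:desc}, from $z$ to $z'$ it follows the unique simple geodesic from $z$. Hence $z'\in\gamma_{c_1}\cup\gamma_{c_4}$, and \eqref{eq:deep} gives $Z_{z'}\le\theta$. Therefore
\[
D(h,x)=D(h,z')+D(z',x)\ge Z_h+Z_x-2\theta,
\]
which contradicts \eqref{eq:short}. This proves the claim.

\textbf{Choice of $U$.} Take a corner $c_0\in(c_2,c_3)$ and put $y_0=\gamma_{c_0}(r)$, with $r>0$ small. Then $y_0\in O\cap O'\cap\pi([c_2,c_3])$, and $y_0\notin\gamma_{c_2}\cup\gamma_{c_3}$ by Lemma \ref{lem:simple}(c). By Lemma \ref{lem:simple}(d), $y_0$ is outside the closed set $\pi([c_3,c_2])$, so it is interior to $\pi([c_2,c_3])$. Since $\gamma_0$ avoids $\pi(\Sk)$, we may also assume that $r<D(h,\gamma_0)$.

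For $y$ close enough to $y_0$, every geodesic from $h$ to $y$ meets a simple geodesic from $h$ at a point other than $h$. If not, a sequence of geodesics without this property would converge to a geodesic from $h$ to $y_0$. That limit avoids $\gamma_0$. It is descending, so it is part of a simple geodesic from $h$ by Proposition \ref{prop:desc}. This contradicts Proposition \ref{prop:conf}. Let $U\subset O\cap O'\cap\pi([c_2,c_3])$ be an open neighbourhood of $y_0$ consisting of such points $y$.

\textbf{Conclusion.} Any geodesic from $x'\in V$ to $y\in U$ passes through $h$, and then through a point $z=\gamma_c(r')$, where $c$ is a corner of $h$ and $r'>0$. By Lemma \ref{lem:simple}(b), $\gamma_{c'}(r')=z$ for all corners $c'$ close enough to $c$. There are continuum many of these, because the corners form a Cantor set. By Lemma \ref{lem:simple}(c), they give pairwise distinct geodesics from $h$ to $z$. Each can be substituted for the part of our geodesic between $h$ and $z$. \qed

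\section{Rigidity}\label{sec:rigid}

\subsection{Recovering the labelled tree}

We add two almost sure properties to those used so far. First, for hubs $u$ and $v$, let $N_k(u,v)$ count the successive displacements of size $2^{-k}$ made by $Z$ along the segment from $u$ to $v$. Given $\T$, these labels form a Brownian motion of duration $d_\T(u,v)$, so
\begin{equation}\label{eq:qv}
4^{-k}N_k(u,v)\longrightarrow d_\T(u,v).
\end{equation}
Second, the mass measure of $\T$ is a deterministic multiple of a packing measure of $(\T,d_\T)$ with a deterministic gauge \cite[Theorem 1.1]{Duq}. It is therefore preserved by isometries.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
By Corollary \ref{cor:char}, $f$ maps the distinguished point of $M$ to that of $M'$. By \eqref{eq:basic}, it preserves label differences. By Theorem \ref{thm:cut}, it induces a homeomorphism $\Phi:\Sk\to\Sk'$ that maps hubs onto hubs. Segments are the only arcs in a tree, so $\Phi$ maps segments to segments and preserves the numbers $N_k$. By \eqref{eq:qv} it is an isometry on hubs. Hubs are dense, so it extends to an isometry $\Phi:\T\to\T'$ with $\pi'\circ\Phi=f\circ\pi$.

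To recover the circle, consider the set $\mathcal C$ of pairs $(u,\gamma)$, where $u\in\T$ and $\gamma$ is a geodesic from $\pi(u)$ to $v^*$. By Theorem \ref{thm:cut} and Lemma \ref{lem:simple}, the map $s\mapsto(p(s),\gamma_s)$ is a continuous bijection from $\Sb$ to $\mathcal C$, hence a homeomorphism. The map $(u,\gamma)\mapsto(\Phi(u),f\circ\gamma)$ therefore induces a homeomorphism $\phi$ of $\Sb$ with $p'\circ\phi=\Phi\circ p$.

The isometry $\Phi$ preserves the mass measure, and almost every time is the unique corner of a leaf. So $\phi$ preserves Lebesgue measure, and is a rotation or a reflection. The stated identities follow.

Finally, if the two outcomes are the same, then $\Phi$ preserves labels. Distinct hubs have distinct labels, so $\Phi$ fixes every hub. Hence $\Phi$ and $f$ are the identity.
\end{proof}

\subsection{Locating the pointed vertex}

\begin{proof}[Proof of Corollary \ref{cor:find}]
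Given $G_n$, let $\partial_n'$ be an independent copy of $\partial_n$. The doubly pointed spaces $(G_n,d_n/r_n,\partial_n,\partial_n')$ are tight for the Gromov--Hausdorff topology. Let $(\widetilde M,v,v')$ be a limit in law, along a subsequence on which the convergence of Section \ref{sec:maps} also holds. Then $(\widetilde M,v)$ and $(\widetilde M,v')$ both have the law of $(M,v^*)$.

By Corollary \ref{cor:char} and Lusin's theorem, this law is carried by a $\sigma$-compact set of pointed spaces in which the marked point is the only point whose cut locus has empty interior. Hence $v=v'$ almost surely. This holds for every such limit, so
\[
\mathbb E\big[\min(1,d_n(\partial_n,\partial_n')/r_n)\big]\longrightarrow0 .
\]
Let $\Psi_n(G_n)$ be a vertex $y$ that minimises $\mathbb E[\min(1,d_n(y,\partial_n)/r_n)\mid G_n]$. The minimum is at most the average of this quantity over the conditional law of $\partial_n'$. Its expectation therefore tends to $0$.
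\end{proof}

\addcontentsline{toc}{section}{Table of notation}
\section*{Table of notation}

\begin{longtable}{p{3cm}p{11.5cm}}
$d$, $\kappa$ & the exponents $2\alpha/(\alpha-1)$ and $2/(\alpha-1)$\\
$\T$, $\Sk$, $p$, $\rho$ & stable tree, its skeleton, the projection $\Sb\to\T$, the root\\
$g_u$, $e_u$ & first and last corners of $u$\\
$Z$, $\N_0$ & labels, and the It\^o measure of labelled trees\\
$\Delta_h$, $L^0$ & size of the hub $h$ and its local time\\
$L^a$, $Y_a$, $S_{a,b}$ & exit local time at depth $a$, its total, and the flow between depths\\
$\lambda(\delta)$ & $\delta^{\kappa-1/40}$\\
$T_n$, $M_n$, $\partial_n$, $r_n$ & labelled tree, quadrangulation, pointed vertex, scale of distances\\
$\epsilon$ & the constant of Proposition \ref{prop:wall}\\
$(M,D,\nu)$, $\pi$ & stable sphere or subsequential limit, and the projection onto it\\
$v^*$, $\gamma_s$ & distinguished point, and the simple geodesic from time $s$\\
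\end{longtable}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{AJKM25}

\bibitem[AJKM25]{AJKM} O. Angel, E. Jacob, B. Kolesnik and G. Miermont. The snake in the Brownian sphere. arXiv:2502.13074.

\bibitem[AKM17]{AKM} O. Angel, B. Kolesnik and G. Miermont. Stability of geodesics in the Brownian map. \emph{Ann. Probab.} 45 (2017).

\bibitem[ACM24a]{ACM} E. Archer, A. Carrance and L. M\'enard. Stable quadrangulations and stable spheres. arXiv:2405.05677.

\bibitem[ACM24b]{ACMb} E. Archer, A. Carrance and L. M\'enard. Some properties of stable snakes. arXiv:2403.15275.

\bibitem[BLG00]{BLG} J. Bertoin and J.-F. Le Gall. The Bolthausen--Sznitman coalescent and the genealogy of continuous-state branching processes. \emph{Probab. Theory Related Fields} 117 (2000).

\bibitem[CHN20]{CHN} N. Curien, T. Hutchcroft and A. Nachmias. Geometric and spectral properties of causal maps. \emph{J. Eur. Math. Soc.} 22 (2020).

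\bibitem[CMR25]{CMR} N. Curien, G. Miermont and A. Riera. The scaling limit of planar maps with large faces. arXiv:2501.18566.

\bibitem[Duq12]{Duq} T. Duquesne. The exact packing measure of L\'evy trees. \emph{Stochastic Process. Appl.} 122 (2012).

\bibitem[DLG02]{DLG02} T. Duquesne and J.-F. Le Gall. Random trees, L\'evy processes and spatial branching processes. \emph{Ast\'erisque} 281 (2002).

\bibitem[DLG05]{DLG05} T. Duquesne and J.-F. Le Gall. Probabilistic and fractal aspects of L\'evy trees. \emph{Probab. Theory Related Fields} 131 (2005).

\bibitem[Kri05]{Kri} M. Krikun. Local structure of random quadrangulations. arXiv:math/0512304.

\bibitem[LG07]{LG07} J.-F. Le Gall. The topological structure of scaling limits of large planar maps. \emph{Invent. Math.} 169 (2007).

\bibitem[LG10]{LG10} J.-F. Le Gall. Geodesics in large planar maps and in the Brownian map. \emph{Acta Math.} 205 (2010).

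\bibitem[LG13]{LG13} J.-F. Le Gall. Uniqueness and universality of the Brownian map. \emph{Ann. Probab.} 41 (2013).

\bibitem[Mar20]{Mar} C. Marzouk. Scaling limits of discrete snakes with stable branching. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020).

\bibitem[Mie09]{Mie09} G. Miermont. Tessellations of random maps of arbitrary genus. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009).

\bibitem[Mie13]{Mie13} G. Miermont. The Brownian map is the scaling limit of uniform random plane quadrangulations. \emph{Acta Math.} 210 (2013).

\bibitem[MQ20a]{MQa} J. Miller and W. Qian. Geodesics in the Brownian map: strong confluence and geometric structure. arXiv:2008.02242.

\bibitem[MQ20b]{MQb} J. Miller and W. Qian. The geodesics in Liouville quantum gravity are not Schramm--Loewner evolutions. \emph{Probab. Theory Related Fields} 177 (2020).

\bibitem[MS21]{MS} J. Miller and S. Sheffield. An axiomatic characterization of the Brownian map. \emph{J. \'Ec. polytech. Math.} 8 (2021).

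\bibitem[RRO22]{RR} A. Riera and A. Rosales-Ortiz. The structure of the local time of Markov processes indexed by L\'evy trees. arXiv:2205.04446.

\end{thebibliography}

\end{document}
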